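# Exponential entropy decay for arbitrary genetic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañizo, Carrillo and Pájaro proved by an entropy method that the Friedman–Cai–Xie equation for one bursting gene relaxes exponentially fast. For two or more genes the steady state is not explicit, and they obtained only conditional convergence, without a rate. We prove exponential decay of both the quadratic and the Boltzmann relative entropy for any number of genes and any measurable regulation bounded above and below. The rate is explicit and does not depend on the wiring. For constant degradation rates we also prove the missing entropy–entropy production inequality and express the optimal entropy rates through the decay of correlations. For equal degradation rates we find the sharp threshold on the interaction strength below which the rate does not deteriorate with the size of the network. The main tool is an analogue of Harris's theorem for relative entropy, which needs neither reversibility nor a formula for the invariant measure.

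## 1. Introduction

### 1.1 The model

Let $E=(0,\infty)^n$ and $|x|=\sum_i|x_i|$. Inequalities between vectors are coordinatewise. We measure each protein in units of its mean burst size. The model of a circuit of $n$ genes [1, 2, 3] is then

$$\partial_tp=\sum_{i=1}^n\Big[\partial_i(\gamma_ix_ip)+\int_0^{x_i}e^{-z}(k_ip)(x-ze_i)\,dz-k_ip\Big].\tag{1}$$

The burst frequencies $k_i(x)$ encode the network, and the $\gamma_i(x)$ are degradation rates. Throughout we assume, after a choice of time unit, that the $k_i$ are Borel and

$$0<\alpha\le k_i\le a,\qquad 1\le\gamma_i\le g,\qquad |\gamma_i(x)-\gamma_i(y)|\le g\max_j|\log(x_j/y_j)|.\tag{H}$$

The lower bound $\alpha$ is the transcriptional leakage assumed in [3]. The last condition holds, for some $g$, for constants and for all bounded ratios of polynomials with nonnegative coefficients, such as Hill functions.

Equation (1) is the forward equation of a Markov process $X_t$. The process follows the flow $\phi_t$ of $\dot x_i=-\gamma_i(x)x_i$, and at rate $k_i(x)$ its $i$-th coordinate increases by an $\mathrm{Exp}(1)$ amount. We write $P_t$ for its transition kernel, so the mild solution of (1) with initial law $\mu$ is $\mu P_t$.

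For probability measures $\mu=u\nu$ put

$$\chi^2(\mu|\nu)=\nu\big((u-1)^2\big),\qquad H(\mu|\nu)=\nu(u\log u).$$

Both are $+\infty$ if $\mu\not\ll\nu$. **The letter $D$ stands for either entropy.** If $\pi$ is stationary, the production of the quadratic entropy is

$$\mathcal E(f)=\pi(\Gamma(f)),\qquad \Gamma(f)=\sum_ik_i\int_0^\infty(\Delta_{i,z}f)^2e^{-z}dz,\qquad \Delta_{i,z}f(x)=f(x+ze_i)-f(x).$$

In [3], $\operatorname{Var}_\pi$ and $\mathcal E$ are called $\mathcal G_2^n$ and $\mathcal D_2^n$.

### 1.2 Previous results

For $n=1$ and Hill regulation, Cañizo, Carrillo and Pájaro [3] used the explicit steady state to prove $\mathcal E\ge c\operatorname{Var}_\pi$, and hence exponential decay of $\chi^2$. For $n\ge2$ they assumed that a steady state with suitable boundary behaviour exists, proved convergence without a rate, and tested exponential entropy decay numerically.

Later results for $n\geq2$ concern the Wasserstein distance. Chen and Jia [4] proved exponential ergodicity under a dissipativity condition. Gaillard and Herbach [5] removed that condition, for Lipschitz $k_i$ and constant $\gamma_i$. They obtain explicit rates, do not need $\alpha>0$, and also treat a model with mRNA.

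Such estimates do not imply entropy decay. For nonreversible chains, geometric ergodicity does not even imply an $L^2$ spectral gap [6]. In Section 7 we show that the mRNA model of [5] can converge exponentially in Wasserstein distance and have no contraction of Boltzmann entropy.

For piecewise deterministic processes, Monmarché [7] proved entropy estimates involving the gradient of the initial datum. He notes that the Poincaré inequality for the jump form usually fails. For nonequilibrium diffusions, entropy decay has been derived from hypercontractivity (see for example [8]). That smoothing is absent here, because $P_t(x,\cdot)$ has an atom for every $t$.

### 1.3 Results

**Theorem 1 (all circuits).** *Under (H) there is a unique stationary law $\pi$. It has an a.e. positive density, and $\pi(e^{|x|/2})\le2^{na}$. For every initial law $\mu$ and all $t\ge0$,*

$$D(\mu P_t|\pi)\le2e^{-r_0t}D(\mu|\pi),\qquad r_0=\frac1{100}\Big(\frac{\alpha e^{-10a}}{200\,g}\Big)^n.$$

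*More generally, if $\nu$ has a finite exponential moment, then $D(\mu P_t|\nu P_t)\le C_\nu e^{-r_0t}D(\mu|\nu)$ for all $\mu$.*

Existence and uniqueness follow from the classical Harris theorem. The new part is the entropy decay. To our knowledge, the bound for $H$ is new even for one regulated gene.

**Theorem 2 (entropy–entropy production inequality).** *Suppose also that $\gamma_i$ depends only on $x_i$ and that $x_i\gamma_i(x_i)$ is nondecreasing, as is the case for constant $\gamma_i$. Then*

$$\mathcal E(f)\ge r_1\operatorname{Var}_\pi f\quad\text{for all }f\in L^2(\pi),\qquad r_1=\frac{\alpha r_0}{2a}e^{-5(na+g)}.$$

*Consequently $\chi^2(\mu P_t|\pi)\le e^{-r_1t}\chi^2(\mu|\pi)$.*

This extends the main theorem of [3] to every dimension and covers all the networks simulated there.

Let $r_D$ be the optimal rate: the supremum of the $r$ such that $D(\mu P_t|\pi)\le Ce^{-rt}D(\mu|\pi)$ with $C$ independent of $\mu$ and $t$. Let $\lambda$ be the decay rate of correlations: the supremum of the $\lambda'$ such that $\operatorname{Cov}_\pi(f,P_th)=O(e^{-\lambda't})$ for each pair $f,h\in C_c^\infty(E)$.

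**Theorem 3 (optimal rates).** *If the $\gamma_i$ are constant and $\min_i\gamma_i=1$, then*

$$\min(\alpha,2\lambda)\le r_{\chi^2}\le2\lambda,\qquad \min(\alpha,1,2\lambda)\le r_H\le\min(1,2\lambda).$$

*In particular $r_{\chi^2}=2\lambda$ whenever $2\lambda\le\alpha$, and $r_H=\min(1,2\lambda)$ whenever $\alpha\ge1$.*

Finally, say that a circuit has *gain at most $\ell$* if $|\Delta_{i,z}k_j|\le\ell_{ij}z$ for a nonnegative matrix $(\ell_{ij})$ whose row and column sums are at most $\ell$.

**Theorem 4 (large networks).** *Let all $\gamma_i=1$ and put $\varepsilon=\alpha/a$.*

*(a) If the gain is at most $\ell<1$, then for every $n$,*
$$r_{\chi^2}\ge\min(\alpha,2-2\ell),\qquad r_H\ge\min(\alpha,1,2-2\ell).$$

*(b) If in addition $\alpha\ge100/(\varepsilon(1-\ell))$, then Theorem 2 holds with $r_1=\varepsilon(1-\ell)$, for every $n$. If only $\alpha>1/2$, it holds with $r_1=\frac\varepsilon2\min(1,2\alpha-1)$ provided $\ell\le\ell_0$, where $\ell_0>0$ depends only on $\alpha$ and $\varepsilon$.*

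*(c) For every $\ell>1$ and $\varepsilon\in(0,1)$ there is $c>0$ such that, whenever $na$ is large enough, some circuit of gain at most $\ell$ has $r_H\le r_{\chi^2}\le e^{-cna}$.*

So the threshold $\ell=1$ is sharp. For fixed $\varepsilon,g$ and $a\ge1$, Theorem 1 gives $r_0\ge e^{-Cna}$. By (c), this is optimal up to the constant in the exponent.

We do not prove an instantaneous entropy production inequality for $H$, or for degradation rates that depend on other proteins. Theorem 1 covers those cases with the prefactor 2.

## 2. A Harris theorem for relative entropy

**Theorem A.** *Let $P$ be a Markov kernel on a measurable space and let $\nu,\rho$ be probability measures. Suppose there are a Markov kernel $R$, a constant $\delta>0$ and measurable functions $V,\psi\ge0$ such that, for all $x$,*

$$\delta R(x,\cdot)\le P(x,\cdot),\qquad R(x,\cdot)\le V(x)\rho,\qquad \psi(x)\rho\le P(x,\cdot).\tag{2}$$

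*If $\nu(V^2)\le M<\infty$ and $\nu(\psi)\ge\sigma>0$, then for every $\mu$,*

$$D(\mu P|\nu P)\le(1-\kappa)D(\mu|\nu),\qquad \kappa=\Big(\frac2\delta+\frac{8M}\sigma\Big)^{-1}.$$

The third condition in (2) is the usual local minorization. The first two say that a fixed fraction of each transition, however small, is smoothing. Nothing is assumed about the rest of the transition.

Entropy contraction under Doeblin's global minorization is classical [9]. Theorem A is also related to the qualitative $L^2$ gap criteria based on hyperboundedness and tail norms [10, 11].

*Proof.* Assume $D(\mu|\nu)<\infty$ and write $\mu=u\nu$. Let $(X,Y)$ have law $\nu(dx)P(x,dy)$, and put $v(Y)=\mathbb E[u(X)|Y]$. Then $\mu P=v\cdot\nu P$. Since $\sigma\rho\le\nu P$, the number $m=\rho(v)$ is well defined and finite. By (2),

$$|Rv-m|\le V\,\rho(|v-m|).\tag{3}$$

Put $\Lambda=D(\mu|\nu)-D(\mu P|\nu P)$. We must show that $D(\mu|\nu)\le\Lambda/\kappa$.

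*The case $D=\chi^2$.* Here $\Lambda=\mathbb E(u(X)-v(Y))^2$. The first condition in (2) and Jensen's inequality give $\Lambda\ge\delta\,\nu((u-Rv)^2)$. The third gives $\Lambda\ge\sigma\operatorname{Var}_\rho v$. With (3),

$$\chi^2(\mu|\nu)\le\nu((u-m)^2)\le2\nu((u-Rv)^2)+2M\operatorname{Var}_\rho v\le\Lambda/\kappa.$$

*The case $D=H$.* Let $\Psi(s,t)=s\log(s/t)-s+t$. This function is convex in $t$, and $\Psi(s,t)\ge(\sqrt s-\sqrt t)^2$. Conditioning on $Y$ shows that $\Lambda=\mathbb E\,\Psi(u(X),v(Y))$. As before, we obtain

$$\Lambda\ge\delta\,\nu(\Psi(u,Rv)),\qquad \Lambda\ge\sigma\operatorname{Var}_\rho\sqrt v.\tag{4}$$

In particular $m>0$, since otherwise $Rv=0$ and $\Lambda=\infty$. Expanding the definition gives the identity

$$2\Psi(s,t)+\frac{(t-m)^2}m-\Psi(s,m)=\Psi(s,t^2/m)\ge0.\tag{5}$$

Factor $v(y)-v(y')$ as a difference of squares. The Cauchy–Schwarz inequality then gives

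$$\rho(|v-m|)^2\le\Big(\iint|v(y)-v(y')|\,d\rho\,d\rho\Big)^2\le2\operatorname{Var}_\rho(\sqrt v)\cdot4m.\tag{6}$$

Finally, $\nu(\Psi(u,m))=H(\mu|\nu)+m-1-\log m\ge H(\mu|\nu)$. Apply (5) with $s=u$ and $t=Rv$, and then use (3), (6) and (4):

$$H(\mu|\nu)\le2\nu(\Psi(u,Rv))+8M\operatorname{Var}_\rho\sqrt v\le\Lambda/\kappa.\qquad\square$$

## 3. Proof of Theorem 1

### 3.1 Construction of the process

Take $n$ independent Poisson random measures with intensity $ds\,e^{-z}dz\,dv$ on $(0,\infty)^2\times[0,a]$. A point $(s,z,v)$ of the $i$-th measure produces a burst of gene $i$, of size $z$ at time $s$, if $v\le k_i(X_{s-})$.

With respect to Lebesgue measure on times and sizes, the record of bursts on $[0,t]$ has density

$$\exp\Big(-\int_0^t\sum_jk_j(X_s)\,ds\Big)\prod_{\text{bursts }(i,s,z)}k_i(X_{s-})e^{-z}.\tag{7}$$

In particular, there is no burst on $[0,t]$ with probability at least $e^{-nat}$.

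Since $\gamma_i\ge1$, we have

$$X_{t,i}\le e^{-t}X_{0,i}+Y_{t,i},\tag{8}$$

where $Y_{t,i}$ is the sum of $ze^{-(t-s)}$ over all points of the $i$-th measure with $s\le t$. These variables are independent of each other and of $X_0$. Campbell's formula gives $\mathbb Ee^{Y_{t,i}/2}\le2^a$ and $\mathbb EY_{t,i}\le a$. Hence $\mathbb P(Y_{t,i}\le2a)\ge1/2$.

### 3.2 One burst of each gene

Put

$$\tau=\frac{\log(3/2)}g,\qquad c_0=\frac{\alpha\tau e^{-a}}2,\qquad \rho(dy)=\prod_i2e^{-2(y_i-a)}\mathbf 1_{y_i>a}\,dy_i.$$

**Lemma 1.** *For all $w\in E$,*

$$P_\tau(w,dy)\ge c_0^n\,e^{-2|y|}\mathbf 1_{y\ge w}\,dy.\tag{9}$$

*Moreover, there is a Markov kernel $R_0$ such that*

$$(c_0e^{-2a})^nR_0(w,\cdot)\le P_\tau(w,\cdot),\qquad R_0(w,\cdot)\le3^ne^{2na+2|w|}\rho.\tag{10}$$

*Proof.* Consider the paths from $w$ on which each gene $i$ bursts exactly once, at time $t_i\in(0,\tau)$ and with size $z_i$. By (7), their law dominates

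$$(2c_0)^n\,\frac{dt}{\tau^n}\,e^{-|z|}dz.\tag{11}$$

Fix distinct times $t_1,\dots,t_n$. Let $\zeta_i^-<w_i$ be the level of protein $i$ just before its burst, and put $\zeta_i=\zeta_i^-+z_i$. The level $\zeta_i^-$ depends only on the $\zeta_j$ with $t_j<t_i$. Hence $z\mapsto\zeta$ is a triangular, measure-preserving map onto $\{\zeta:\zeta_i>\zeta_i^-\text{ for all }i\}$.

We next study the map from $\zeta$ to the endpoint $y=X_\tau$. For any $\eta\in\mathbb R^n$, let $\xi$ solve $\dot\xi=-\gamma(e^\xi)$ with $\xi(0)=\log w$, except that $\xi_i$ is reset to $\eta_i$ at time $t_i$. Define $F(\eta)=\xi(\tau)$. Then $\log y=F(\log\zeta)$, and

$$F_i(\eta)=\eta_i-\int_{t_i}^\tau\gamma_i(e^{\xi(s)})\,ds.$$

In particular $\frac23\zeta\le y\le\zeta$.

By (H) and Gronwall's lemma, two such paths satisfy $\|\xi(s)-\xi'(s)\|_\infty\le e^{gs}\|\eta-\eta'\|_\infty$. So $F-\mathrm{id}$ is Lipschitz for the sup norm, with constant $e^{g\tau}-1=1/2$. It follows that $F$ is a bi-Lipschitz bijection of $\mathbb R^n$, and that almost everywhere the eigenvalues of its derivative have modulus in $[1/2,3/2]$. Therefore $\zeta\mapsto y$ is a locally bi-Lipschitz bijection of $E$, with Jacobian in $[3^{-n},(3/2)^n]$.

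If $y\ge w$, then $\zeta_i\geq w_i>\zeta_i^-$ for all $i$, and $e^{-|z|}\ge e^{-|\zeta|}\ge e^{-2|y|}$. Changing variables in (11) gives (9).

Let $R_0(w,\cdot)$ be the law of $y$ when the $t_i$ are uniform and the $z_i$ have density $2e^{-2(z-2a)}\mathbf 1_{z>2a}$, all independently. This density is at most $2e^{2a}e^{-z}$, so (11) gives the first bound in (10).

Given the times, the density of $\zeta$ is now at most $2^ne^{4na+2|w|-2|\zeta|}$, and it is supported where all $\zeta_i>2a$. So the density of $y$ is at most $6^ne^{4na+2|w|-2|y|}$, and it is supported where all $y_i>a$. This is the second bound. $\square$

### 3.3 The steady state

We use Harris's theorem in the following form [12]. Suppose $PW\le\theta W+C$ for a finite function $W\ge0$ and some $\theta<1$. Suppose also that, on each sublevel set of $W$, the measures $P(x,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique invariant law, and it attracts every initial law in total variation.

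By (8) and (9), this applies to $P_\tau$ with $W(x)=|x|$. Call the invariant law $\pi$. Each $\pi P_t$ is also invariant for $P_\tau$, so $\pi P_t=\pi$. Letting $t\to\infty$ in (8) gives

$$\pi(e^{|x|/2})\le2^{na},\qquad \pi((0,8a]^n)\ge2^{-n}.$$

The flow and the bursts preserve absolute continuity. So $\pi$, being a total variation limit of absolutely continuous laws, has a density $p_\infty$.

The paths with no burst give

$$(\phi_s)_\#\pi\le e^{nas}\pi.\tag{12}$$

Thus $\pi((0,\epsilon]^n)>0$ for every $\epsilon>0$. By (9) and invariance, there is $c_\epsilon>0$ with

$$p_\infty(y)\ge c_\epsilon e^{-2|y|}\quad\text{for a.e. }y\in[\epsilon,\infty)^n.\tag{13}$$

### 3.4 Entropy contraction

Let $T=\log8+\tau<5/2$. For $x\in E$ put $w=\phi_{\log8}(x)$, so that $w\le x/8$ and $P_T(x,\cdot)\ge8^{-na}P_\tau(w,\cdot)$. By Lemma 1, the kernel $P_T$ satisfies (2) with $R(x,\cdot)=R_0(w,\cdot)$ and

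$$\delta=8^{-na}(c_0e^{-2a})^n,\qquad V(x)=3^ne^{2na+|x|/4},\qquad \psi=2^{-n}\delta\,\mathbf 1_{(0,8a]^n}.$$

Let $\mathcal K$ be the set of laws $\nu$ with $\nu(e^{|x|/2})\le2^{na+1}$ and $\nu((0,8a]^n)\ge2^{-n-1}$. It contains $\pi$. For $\nu\in\mathcal K$, Theorem A applies with $M=2\cdot9^n(2e^4)^{na}$ and $\sigma=4^{-n}\delta/2$. Hence

$$D(\mu P_T|\nu P_T)\le(1-\kappa)D(\mu|\nu),\qquad \frac1\kappa\le34\Big(\frac{72}{\alpha\tau}\Big)^n(16e^7)^{na}\le\frac1{Tr_0}.\tag{14}$$

Take $\nu=\pi$ and iterate. Since $D$ is nonincreasing in time, we obtain the factor $e^{-r_0T\lfloor t/T\rfloor}\le2e^{-r_0t}$.

If $\nu$ has a finite exponential moment, then (8) shows that $\nu P_t\in\mathcal K$ for all $t\ge t_0(\nu)$. Iterating (14) from time $t_0(\nu)$ proves the last assertion. $\square$

## 4. Proof of Theorem 2

### 4.1 Duality and dissipation

Let $P_t^*$ be the adjoint of $P_t$ with respect to $\pi$, so that $(u\pi)P_t=(P_t^*u)\pi$. Test with $u=1+\epsilon f$, where $f$ is bounded and centred. This shows that the best constant in $\chi^2(\mu P_t|\pi)\le C\chi^2(\mu|\pi)$ is the squared norm of $P_t^*$ on centred functions in $L^2(\pi)$. It therefore equals the best constant in $\operatorname{Var}_\pi P_tf\le C\operatorname{Var}_\pi f$.

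Since the $k_i$ are only measurable, we differentiate along characteristics. Put

$$A_if=\int_0^\infty\Delta_{i,z}f\,e^{-z}dz,\qquad B=\sum_ik_iA_i.$$

For Borel functions $h_t(x)$ and $S_t(x)$, bounded on bounded time intervals, we write $(\partial_t-L)h=S$ if

$$h_t(x)=h_0(\phi_tx)+\int_0^t(Bh_s+S_s)(\phi_{t-s}x)\,ds\quad\text{for all }t,x.$$

The operator $B$ is bounded, so this equation has the unique solution $h_t=P_th_0+\int_0^tP_{t-s}S_s\,ds$. Consequently

$$\pi(h_t)=\pi(h_0)+\int_0^t\pi(S_s)\,ds.\tag{15}$$

The functions $s\mapsto h_s(\phi_{t-s}x)$ are Lipschitz, so the chain rule applies to them. For bounded $f$ and $u_t=P_tf$ it gives $(\partial_t-L)u^2=2uBu-B(u^2)=-\Gamma(u)$. Thus

$$\operatorname{Var}_\pi f-\operatorname{Var}_\pi P_tf=\int_0^t\mathcal E(P_sf)\,ds.\tag{16}$$

So the last assertion of Theorem 2 follows from the first.

### 4.2 The inequality

Truncation decreases $\mathcal E$, so we may assume that $f$ is bounded. Let $X_0\sim\pi$. The conditional expectation $P_Tf(X_0)$ is the best predictor of $f(X_T)$ given $X_0$. Hence, by (14) and duality,

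$$\kappa\operatorname{Var}_\pi f\le\mathbb E\big(f(X_T)-P_Tf(X_0)\big)^2\le\mathbb E\big(f(X_T)-f(\phi_TX_0)\big)^2.\tag{17}$$

The process $t\mapsto f(\phi_{T-t}X_t)$ is constant between bursts. So $f(X_T)-f(\phi_TX_0)$ is the sum of its jumps. Put

$$I=\int_0^T\sum_i\int_E\int_0^\infty k_i(x)\big[f(\phi_s(x+ze_i))-f(\phi_sx)\big]^2e^{-z}\,dz\,\pi(dx)\,ds.$$

By stationarity, the compensated sum of the jumps has second moment $I$. By Cauchy–Schwarz, the compensator has second moment at most $naT\,I$. So the right side of (17) is at most $2(1+naT)I$.

The flow acts on each coordinate separately, and $0\le(x_i\gamma_i)'\le2g$. Therefore $\phi_s(x+ze_i)=\phi_sx+z'e_i$, where the map $z\mapsto z'$ fixes $0$ and has slopes in $[e^{-2gs},1]$. The image of $e^{-z}dz$ under this map is at most $e^{2gs}e^{-z'}dz'$.

Use also $k_i(x)\le(a/\alpha)k_i(\phi_sx)$ and (12). We obtain

$$I\le\frac a\alpha\int_0^Te^{2gs}\,\pi\big(\Gamma(f)\circ\phi_s\big)\,ds\le\frac a\alpha\,Te^{(2g+na)T}\mathcal E(f).$$

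The stated constant follows from $\kappa\ge Tr_0$, $1+naT\le e^{naT}$ and $T<5/2$. $\square$

## 5. Proof of Theorem 3

### 5.1 A splitting of the semigroup

Fix $t\ge\log8$. In this subsection and in Section 5.3, constants $C$ may depend on $t$.

The flow is linear. So for $X_0=x$, the vector $X_t-\phi_tx$ is the sum over all bursts of $ze^{-\gamma_i(t-s)}e_i$. It lies in $E$ unless some gene has not burst, and that event has probability at most $ne^{-\alpha t}$.

By (7), the law of the record of bursts is at most $e^{nat}$ times its law for the circuit with $k_i\equiv a$. Hence the law of $X_t-\phi_tx$, restricted to $E$, is dominated by a finite absolutely continuous measure $m_t$ that does not depend on $x$.

Choose a compact set $S\subset E$ on which $m_t$ has bounded density and such that $m_t(E\setminus S)\le e^{-\alpha t}$. Write $P_t=K+U$, where

$$K(x,dy)=\mathbf 1_S(y-\phi_tx)P_t(x,dy).$$

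Then, using (13),

$$U1\le\eta:=(n+1)e^{-\alpha t},\qquad K(x,dy)\le Ce^{2|y|}\mathbf 1_S(y-\phi_tx)\,\pi(dy).\tag{18}$$

For $y\in\phi_tx+S$ we have $e^{2|y|}\le CW(x)$, where $W(x)=\exp(2e^{-t}|x|)$. By Theorem 1, $\pi(W^p)<\infty$ for $p=e^t/4\ge2$.

### 5.2 The quadratic entropy

The bound $r_{\chi^2}\le2\lambda$ follows from Cauchy–Schwarz.

For the other bound, note that $K$ is Hilbert–Schmidt on $L^2(\pi)$ by (18). Also $(Uf)^2\le\eta P_t(f^2)$, so $\|U\|\le\sqrt\eta$.

Let $\mathcal Af=P_1f-\pi(f)$. Its spectral radius is $\varrho=e^{-r_{\chi^2}/2}$. For large $m$, the distance from $\mathcal A^m$ to the compact operators is at most $\sqrt{n+1}\,e^{-\alpha m/2}$. By Nussbaum's formula [13], the limit of the $m$-th roots of these distances is the essential spectral radius, and spectral points of larger modulus are poles of the resolvent.

Suppose that $r_{\chi^2}<\min(\alpha,2\lambda)$. Then $\varrho>e^{-\alpha/2}$, so the resolvent has a pole $z_0$ with $|z_0|=\varrho$. For $f,h\in C_c^\infty(E)$ and $|z|>\varrho$,

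$$\langle f,(z-\mathcal A)^{-1}h\rangle=\sum_{m\ge0}z^{-m-1}\langle f,\mathcal A^mh\rangle.$$

The series converges for $|z|>e^{-\lambda}$, so it is bounded near $z_0$. Since $C_c^\infty(E)$ is dense, the leading Laurent coefficient of the resolvent at $z_0$ vanishes. This is a contradiction.

### 5.3 The Boltzmann entropy: lower bound

Put $\Theta(s)=s\log(1+s)$ and $\mathcal N(w)=\pi(\Theta(|w|))$. The function $\Theta$ is convex and increasing, with $\Theta(2s)\le4\Theta(s)$. Hence

$$\mathcal N(w+w')\le2\mathcal N(w)+2\mathcal N(w'),\qquad \mathcal N(w)\le\|w\|_2^2.$$

The ratio $\Psi(u,1)/\Theta(|u-1|)$ extends to a positive continuous function on $[0,\infty]$. So $H(u\pi|\pi)$ and $\mathcal N(u-1)$ are comparable up to universal constants.

We claim that

$$\mathcal N(P_t^*w)\le(2\eta+8e^{-t})\mathcal N(w)+C\|w\|_1\quad\text{whenever }\|w\|_1\le2.\tag{19}$$

We may assume $w\ge0$. Put $\omega=\|w\|_1$. Since $U^*1\le1$, Jensen's inequality gives $\Theta(U^*w)\le U^*\Theta(w)$. Therefore $\mathcal N(U^*w)\le\eta\,\mathcal N(w)$.

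By (18), $K^*w(y)\le C\omega e^{2|y|}$. It follows that

$$\mathcal N(K^*w)=\pi\big(w\,K[\log(1+K^*w)]\big)\le\pi\big(w\log(1+C\omega W)\big)\le C\omega+\frac1p\,\pi\big(w\log(1+\omega^pW^p)\big).$$

We have the Young inequality $ws\le\Theta(w)+e^s-1$ for $w,s\ge0$. It bounds the last term by $p^{-1}\big(\mathcal N(w)+\omega^p\pi(W^p)\big)$. Since $\omega\le2$, this proves (19).

Now fix $0<r<r'<\min(\alpha,1,r_{\chi^2})$. Choose $t$ so large that $2\eta+8e^{-t}\le e^{-rt}/2$. Then choose $\theta$ so large that $C/\log(1+\theta)\le e^{-rt}/2$, with $C$ as in (19). For $\mu=u\pi$ of finite entropy, define

$$w_0=u-1,\qquad b_j=w_j\mathbf 1_{|w_j|\le\theta},\qquad w_{j+1}=P_t^*(w_j-b_j).$$

We have $\|w_j\|_1\le2$ and $\|w_j-b_j\|_1\le\mathcal N(w_j)/\log(1+\theta)$. So (19) gives $\mathcal N(w_j)\le e^{-rjt}\mathcal N(w_0)$. Also $\|b_j\|_2^2\le C\mathcal N(w_j)$.

Telescoping, and using $\pi(w_0)=0$, we get

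$$P_{mt}^*w_0=w_m-\pi(w_m)+\sum_{j<m}P^*_{(m-j)t}\big(b_j-\pi(b_j)\big).$$

The $L^2$ norm of the sum is at most

$$C\sum_{j<m}e^{-r'(m-j)t/2}e^{-rjt/2}\mathcal N(w_0)^{1/2}\le Ce^{-rmt/2}\mathcal N(w_0)^{1/2}.$$

By Jensen's inequality, $\mathcal N(\pi(w_m))\le\mathcal N(w_m)$. Hence $\mathcal N(P^*_{mt}w_0)\le Ce^{-rmt}\mathcal N(w_0)$. Since $H$ is nonincreasing in time, $r_H\ge r$. Together with Section 5.2, this gives $r_H\ge\min(\alpha,1,2\lambda)$.

### 5.4 The Boltzmann entropy: upper bound

Take $u=1+\epsilon f$ with $f$ bounded and centred, and let $\epsilon\to0$. This shows that $r_H\le r_{\chi^2}\le2\lambda$.

Next choose $i$ with $\gamma_i=1$, and let $\mu$ be uniform on $be_i+[1,2]^n$. By (13), $H(\mu|\pi)\le2b+C$. The variational inequality $H(\mu'|\pi)\ge\mu'(f)-\log\pi(e^f)$, with $f=|x|/2$, gives

$$H(\mu P_t|\pi)\ge\tfrac12e^{-t}b-na\log2.$$

Letting $b\to\infty$ shows that the contraction factor at time $t$ is at least $e^{-t}/4$. Hence $r_H\le1$. $\square$

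**Remark.** The term $\alpha$ cannot be removed. Take one gene with $k\equiv\alpha$ and $\gamma=1$. Then $\pi$ is the Gamma law of shape $\alpha$, and $\lambda\ge1$ by Section 6.1. For $f=\mathbf 1_{(0,\epsilon)}$ we have $P_tf\ge e^{-\alpha t}\mathbf 1_{(0,\epsilon e^t)}$, so letting $\epsilon\to0$ gives $r_{\chi^2}\le\alpha$. The eigenfunction $x-\alpha$ gives $r_{\chi^2}\le2$. Thus $r_{\chi^2}=\min(\alpha,2)$ and $r_H=\min(\alpha,1)$.

## 6. Proof of Theorem 4

### 6.1 Part (a)

As in [4, 5], couple two copies $X,X'$ by using the same Poisson measures. Their distance decays at rate 1 between bursts and is unchanged by common bursts. Bursts of only one copy occur at rate $\sum_j|k_j(X)-k_j(X')|\le\ell|X-X'|$ and have mean size 1. Hence

$$\mathbb E|X_t-X'_t|\le e^{-(1-\ell)t}\,\mathbb E|X_0-X'_0|.$$

Taking $X_0'\sim\pi$ gives $\lambda\ge1-\ell$, and Theorem 3 applies.

### 6.2 Part (b)

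We follow the semigroup method of Bakry and Émery [14]. The required curvature comes from a stability estimate for Cauchy's functional equation. Let $Z,Z'$ be independent $\mathrm{Exp}(1)$ variables, and write $\|G\|^2=\mathbb EG(Z)^2$.

**Lemma 2.** *Let $G$ be a bounded Borel function on $(0,\infty)$. Decompose it orthogonally as $G(z)=bz/\sqrt2+G^\perp(z)$. Put*

$$h=\|G^\perp\|,\qquad J=\mathbb E\big(G(Z+Z')-G(Z)-G(Z')\big)^2.$$

*Then $J\ge2h^2$ and $\mathbb E[ZG^\perp(Z)^2]\le3J$. Moreover, for $0<s\le1$,*

$$\mathbb E[(Z-1)G(Z)^2]\ge(2-s)b^2-(3/s-2)h^2,$$
$$2(\mathbb EG(Z))^2\le(1+s)b^2+(1+1/s)h^2.$$

*Proof.* All the terms are continuous on $L^2((1+z)e^{-z}dz)$, where polynomials are dense. So let $G=\sum_mc_mL_m$ be a finite expansion in the orthonormal Laguerre polynomials, and put $d_m=c_m-c_{m-1}$ for $m\ge1$. The standard identities

$$zL_m=(2m+1)L_m-(m+1)L_{m+1}-mL_{m-1},\qquad \mathbb EL_m(z+Z')=L_m(z)-L_{m-1}(z)$$

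give

$$\mathbb EG(Z+Z')^2=\mathbb E[ZG(Z)^2]=\sum_{m\ge1}md_m^2,\qquad 2\,\mathbb E[G(Z+Z')G(Z)]=c_0^2+\sum_{m\ge1}d_m^2.$$

Since $z=L_0-L_1$, we have $b=-d_1/\sqrt2$. Expanding the square in $J$ yields

$$J=2\sum_{m\ge0}c_m^2+\sum_{m\ge1}(m-2)d_m^2=2h^2+\sum_{m\ge3}(m-2)d_m^2.$$

Put $q=(c_0+c_1)/\sqrt2$ and $y=\sqrt2c_2-q$. Then $q^2+c_2^2\le h^2$, so $y^2\le3h^2$. We find

$$\mathbb E[ZG^\perp(Z)^2]=y^2+\sum_{m\ge3}md_m^2\le3J,$$
$$\mathbb E[ZG(Z)^2]\ge d_1^2+2d_2^2=2b^2+(b+y)^2,\qquad \sqrt2\,\mathbb EG(Z)=b+q.$$

The last two assertions now follow from $2|by|\le sb^2+y^2/s$ and $2|bq|\le sb^2+q^2/s$. $\square$

We may assume $\ell>0$. Let $f$ be bounded and $u_t=P_tf$. Define

$$G_i(t,x,z)=\Delta_{i,z}u_t(x),\qquad Q_i=\|G_i(t,x,\cdot)\|^2,\qquad Q=\sum_iQ_i.$$

Then $\alpha Q\le\Gamma(u)\le aQ$. Suppose that

$$(\partial_t-L)Q\le-\varkappa Q\tag{20}$$

for some $\varkappa>0$. By (15), $\mathcal E(P_tf)\le\varepsilon^{-1}e^{-\varkappa t}\mathcal E(f)$. Letting $t\to\infty$ in (16) then gives $\mathcal E(f)\ge\varepsilon\varkappa\operatorname{Var}_\pi f$. So it suffices to prove (20) with the appropriate $\varkappa$.

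*The evolution of $Q_i$.* Along the characteristic $x_s=e^{s-t}x$, use the integration variable $z_s=e^{s-t}z$. Then

$$\frac d{ds}G_i(s,x_s,z_s)=(\Delta_{i,z_s}Bu_s)(x_s),$$

and the weight $e^{-z_s}dz_s$ has logarithmic derivative $1-z_s$. With all operators acting on the variable $x$, we also have

$$\Delta_{i,z}Bu=BG_i+\sum_j(\Delta_{i,z}k_j)(A_ju+A_jG_i).$$

Hence, with the expectation taken over $z=Z$,

$$-(\partial_t-L)Q_i=\mathbb E\Big[(Z-1)G_i^2+\Gamma(G_i)-2G_i\sum_j(\Delta_{i,Z}k_j)(A_ju+A_jG_i)\Big].\tag{21}$$

Fix $(t,x)$, and let $b_i,h_i,J_i$ be the quantities of Lemma 2 for $G_i$. We have

$$\Delta_{i,z'}G_i(z)=G_i(z+z')-G_i(z)-G_i(z').$$

So the $i$-th term of $\Gamma$ alone gives $\mathbb E\,\Gamma(G_i)\ge\alpha J_i$.

*The terms with $A_ju$.* We have $A_ju=\mathbb EG_j$ and $\mathbb E[Z|G_i|]\le\sqrt2\|G_i\|$. After summation over $i$, these terms are bounded in absolute value by

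$$\sum_{i,j}\ell_{ij}\big(\|G_i\|^2+2(\mathbb EG_j)^2\big)\le\ell\sum_i\big((2+s)b_i^2+(2+1/s)h_i^2\big).$$

*The terms with $A_jG_i$.* Put

$$S_i(z)=\sum_j\frac{(\Delta_{i,z}k_j)^2}{k_j}\le\min\Big(\frac{\ell^2z^2}\alpha,\frac{\ell z}\varepsilon\Big).$$

Since $\sum_jk_j(A_jG_i)^2\le\Gamma(G_i)$, for $0<\theta<1$ we have

$$2|G_i|\sum_j|\Delta_{i,z}k_j|\,|A_jG_i|\le\theta\,\Gamma(G_i)+\theta^{-1}S_iG_i^2.$$

From $G_i^2\le b_i^2z^2+2(G_i^\perp)^2$ and Lemma 2,

$$\mathbb E[S_iG_i^2]\le\frac{24\ell^2}\alpha b_i^2+\frac{6\ell}\varepsilon J_i.$$

*Conclusion.* Put $\beta=(1-\theta)\alpha-6\ell/(\theta\varepsilon)$. If $\beta\ge0$, inserting these bounds in (21) and using $J_i\ge2h_i^2$ gives

$$-(\partial_t-L)Q\ge\sum_i(C_1b_i^2+C_2h_i^2),$$

where

$$C_1=2-2\ell-(1+\ell)s-\frac{24\ell^2}{\theta\alpha},\qquad C_2=2\beta+2-2\ell-\frac{3+\ell}s.$$

Since $Q_i=b_i^2+h_i^2$, this is (20) with $\varkappa=\min(C_1,C_2)$.

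Suppose $\alpha\ge100/(\varepsilon(1-\ell))$. Take $\theta=1/2$ and $s=(1-\ell)/4$. Then $C_1\ge\frac32(1-\ell)-48/\alpha\ge1-\ell$. Also $2\beta\ge\alpha-24/\varepsilon\ge76/(1-\ell)$, while $(3+\ell)/s\le16/(1-\ell)$. So $C_2\ge1-\ell$ as well.

Suppose only $\alpha>1/2$. Take $s=1$ and $\theta=\sqrt\ell$. As $\ell\to0$ we have $\beta\to\alpha$, $C_1\to1$ and $C_2\to2\alpha-1$. This proves (b).

### 6.3 Part (c)

Let $N=na$. Since $\ell>1$, we can choose $\eta>0$ and a nondecreasing $\ell$-Lipschitz function $F$ that equals $\varepsilon$ on $[0,\varepsilon+4\eta]$ and $1$ on $[1-4\eta,\infty)$. Set

$$k_i(x)=aF(|x|/N).$$

This circuit has gain at most $\ell$, with $\ell_{ij}=\ell/n$. Define the disjoint sets

$$E_-=\{|x|\le(\varepsilon+2\eta)N\},\qquad E_+=\{|x|\ge(1-2\eta)N\}.$$

First consider the unregulated circuit $k_i\equiv a\vartheta$, where $\vartheta\in\{\varepsilon,1\}$. It satisfies

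$$|X_t|/N-\vartheta=e^{-t}\big(|X_0|/N-\vartheta+M_t/N\big),$$

where $M_t$ is the compensated sum of $ze^s$ over the bursts up to time $t$. For $|\theta|\le1/(2e)$,

$$\log\mathbb Ee^{\theta M_1}=N\vartheta\int_0^1\frac{\theta^2e^{2s}}{1-\theta e^s}\,ds\le2e^2N\theta^2.$$

By Doob's inequality, $\sup_{t\le1}|M_t|\le\eta N$ with probability at least $1-2e^{-c'N}$, for some $c'=c'(\eta)>0$.

On this event, the process with $\vartheta=\varepsilon$ started in $E_-$ satisfies $|X_t|/N\le\varepsilon+3\eta e^{-t}$ for $t\le1$. It therefore coincides with the regulated process up to time 1, and it ends in $E_-$. The same argument applies to $E_+$ with $\vartheta=1$. Thus the regulated circuit satisfies

$$P_1(x,E_\pm)\ge1-2e^{-c'N}\quad\text{for }x\in E_\pm.$$

Now run two copies from $x\in E_+$ and $x'\in E_-$ with the same Poisson measures. Since $F$ is nondecreasing, $|X_t|\ge|X_t'|$ for all $t$. By the Markov property of the pair, for large $N$,

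$$P_m(x,E_+)-P_m(x',E_+)\ge\mathbb P(X_m\in E_+,\ X'_m\in E_-)\ge(1-4e^{-c'N})^m.$$

Hence $\operatorname{Var}_\pi(P_m\mathbf 1_{E_+})\ge\pi(E_+)\pi(E_-)(1-4e^{-c'N})^{2m}$. Both sets have positive measure, so

$$r_H\le r_{\chi^2}\le-2\log(1-4e^{-c'N}).$$

This proves (c) with $c=c'/2$. $\square$

## 7. Two neighbouring models

**The chemical master equation.** Theorem A also applies to the discrete model that (1) approximates. On $\mathbb N^n$, let gene $i$ add $m\ge1$ molecules at rate $k_i(x)(1-b)b^{m-1}$, where $0<b<1$. Let each molecule of type $i$ decay at rate $\gamma_i(x)$. Assume $k_i\in[\alpha,a]$ and $\gamma_i\in[1,g]$.

The chain is irreducible. For $0<\theta<\log(1/b)$, its generator maps $e^{\theta|x|}$ to at most $(C-c|x|)e^{\theta|x|}$ with $c>0$. So it has an invariant law $\pi$ with $\pi(e^{\theta|x|})<\infty$.

Put $C_1=g+\log(1/b)$ and $\rho(y)\propto e^{-C_1|y|}$. The chain can wait at $0$ until time $t-1$ and then reach $y$ with at most one burst per gene and no decay. This gives $P_t(0,\cdot)\ge c_t\rho$ with $c_t>0$, for every $t\ge1$.

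We also have $\mathbb E_x|X_t|\le e^{-t}|x|+C_2$. Let $R(x,\cdot)$ be $P_t(x,\cdot)$ conditioned on $|y|\le2e^{-t}|x|+2C_2$. Then (2) holds with $\delta=1/2$ and $V(x)=C\exp(2C_1e^{-t}|x|)$. For large $t$ we have $V\in L^2(\pi)$. Hence both entropies decay exponentially for every such network.

**The mRNA–protein model.** For this model, the Boltzmann part of Theorem 1 is false. Take one unregulated gene in the second model of [5], with $\dot x=-2x$, $\dot y=x-y$, and $\mathrm{Exp}(1)$ bursts of $x$ at rate 1. Two copies driven by the same bursts approach each other exponentially fast. Nevertheless,

$$\sup_{0<H(\mu|\pi)<\infty}\frac{H(\mu P_t|\pi)}{H(\mu|\pi)}=1\quad\text{for every }t>0.$$

To see this, let $z_j$ and $s_j$ be the sizes and ages of the past bursts in the stationary process. Then $x=\sum_jz_je^{-2s_j}$ and $x+y=\sum_jz_je^{-s_j}$. Fix $t$ and put

$$f=2e^t(x+y)-e^{2t}x=\sum_jz_jh(s_j),\qquad h(s)=1-(1-e^{t-s})^2.$$

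The function $h$ is integrable, with $h\le1$ and $h(t)=1$. By Campbell's formula, $\pi(e^{\theta f})<\infty$ for $0<\theta<1$.

Let $\mu_b$ be the law of the stationary state, conditioned on a burst larger than $b$ during the last $1/b$ units of time. Its entropy is at most minus the logarithm of the probability of this event. So $H(\mu_b|\pi)\le b+o(b)$ as $b\to\infty$.

After a further time $t$, that burst contributes at least $b-o(b)$ to $f$. The bursts unaffected by the conditioning contribute $O(1)$ in mean. Hence

$$H(\mu_bP_t|\pi)\ge\theta\,\mu_bP_t(f)-\log\pi(e^{\theta f})\ge\theta b-o(b).$$

Letting $b\to\infty$ and then $\theta\to1$ proves the claim.
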